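\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\uPL}{\underline{\mathrm{PL}}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\uPE}{\underline{\mathrm{PE}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}
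\DeclareMathOperator{\Int}{Int}

\title{Ehrhart fans without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Clader, Klivans, and Ross introduced Ehrhart fans and proved, by way of fiber bundles, stellar subdivisions, and the weak factorization theorem, that being Ehrhart depends only on the support of a fan. We give a short proof that uses none of these tools. The ring of piecewise-exponential functions on a unimodular fan has an explicit basis. The fan is Ehrhart exactly when the sum of the coordinates in this basis is translation invariant, and pushforward along a refinement takes basis elements to basis elements. The same criterion shows directly that complete fans and Bergman fans are Ehrhart.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give an elementary proof that the Ehrhart property of a unimodular fan depends only on its support. This theorem is due to Chan, Clader, Klivans, and Ross \cite{CCKR}. They introduced Ehrhart fans in order to treat two Euler characteristics at once: that of a smooth complete toric variety, which counts lattice points in polytopes, and that of a matroid, defined by Larson, Li, Payne, and Proudfoot \cite{LLPP}.

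Roughly, a unimodular fan $\Sigma$ is Ehrhart if it carries an integer-valued function $\chi_\Sigma$ on piecewise-linear functions modulo linear ones, with $\chi_\Sigma(0)=1$ and
\begin{equation}\label{eq:recursion}
\chi_\Sigma([f])-\chi_\Sigma([f-\delta_\rho])=\chi_{\Sigma^\rho}([f]^\rho)
\end{equation}
for every ray $\rho$. Here $\delta_\rho$ is the Courant function of $\rho$, and $\Sigma^\rho$ is the star fan, which must itself be Ehrhart. We reprove all three of the principal results of \cite{CCKR}. Two of them supply the examples.

\begin{customthm}{A}(Theorem~\ref{thm:complete})\label{thm:A}
Every complete unimodular fan $\Sigma$ is Ehrhart. For convex $f$, the value $\chi_\Sigma([f])$ is the number of lattice points in the polytope with support function $f$.
\end{customthm}

\begin{customthm}{B}(Theorem~\ref{thm:matroid})\label{thm:B}
The Bergman fan of a loopless matroid $\M$ is Ehrhart, and its Ehrhart function is the restriction to line bundles of the Euler characteristic of $\M$.
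\end{customthm}

The third is our main concern.

\begin{customthm}{C}(Theorem~\ref{thm:support})\label{thm:C}
If one of two unimodular fans $\Sigma_1,\Sigma_2$ with the same support is Ehrhart, then so is the other, and $\chi_{\Sigma_1}([f])=\chi_{\Sigma_2}([f])$ whenever $f$ is piecewise-linear on both.
\end{customthm}

In \cite{CCKR}, Theorem~\ref{thm:C} is reached in three stages. A topological proof of Theorem~\ref{thm:A} is first extended to fiber bundles with complete fibers. This feeds a case analysis, in both directions, of a single stellar subdivision. Finally, W{\l}odarczyk's weak factorization theorem \cite{Wlodarczyk} links any two fans with the same support by such subdivisions and their inverses.

We instead handle an arbitrary refinement in one step. The ring $\PE(\Sigma)$ of piecewise-exponential functions has a basis consisting of functions
\[
e^my_\sigma,\qquad y_\sigma=\prod_{\rho\in\sigma(1)}(1-e^{-\delta_\rho}),
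\]
where $\sigma$ is a cone and $m$ runs over chosen extensions of the integral linear functions on $\sigma$. Let $\eps_\Sigma$ be the functional equal to $1$ on this basis. It exists for every unimodular fan, and $\Sigma$ is Ehrhart exactly when $\eps_\Sigma(e^my_\sigma)=1$ for \emph{all} integral linear $m$. If $\Sigma'$ refines $\Sigma$, there is a map $\PE(\Sigma')\to\PE(\Sigma)$ that replaces each cone by the smallest cone of $\Sigma$ containing it and leaves $e^m$ alone. It takes basis elements to basis elements, and both directions of Theorem~\ref{thm:C} follow. The only outside result needed is that two fans with the same support have a common unimodular refinement. The extension of $\chi_\Sigma$ to piecewise-exponential functions, which takes a further argument in \cite{CCKR}, is built into the construction (Corollary~\ref{cor:PE}).

Several of the ingredients are known, although we prove them here. The presentation of $\PE(\Sigma)$ in Lemma~\ref{lem:basis} is that of Vezzosi and Vistoli \cite[Theorem~6.4]{VV}, proved combinatorially in \cite{CCKR2}. Our choice of extensions plays a role like that of the complement maps of Pommersheim and Thomas \cite{PT}. Lemma~\ref{lem:sum} is a case of Brion's formula \cite{Brion88} for cones (see also \cite{BP}), and the series expansion in Section~\ref{sec:complete} is that of Lawrence and Varchenko (see \cite{BHS}). The map attached to a refinement is the exponential analogue of Brion's pushforward of piecewise polynomials \cite[Theorem~2.3]{Brion97}. In the language of Shah \cite{Shah} and Wang \cite{Wang}, our criterion says that the constant function $1$ is a Grothendieck weight. Further work on Ehrhart fans appears in \cite{Piquerez,DGM}, and a Brion-type formula for matroid Euler characteristics in \cite{BKR}. What we add is the observation that compatible bases reduce Theorem~\ref{thm:C} to a single identity for the pushforward.

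\subsection*{Plan of the paper}

Section~\ref{sec:PE} constructs the basis and proves the one identity of rational functions that we need. Section~\ref{sec:criterion} establishes the criterion. Sections~\ref{sec:complete}, \ref{sec:support}, and~\ref{sec:matroid} apply it to complete fans, refinements, and Bergman fans. These last three sections can be read independently.

\section{Piecewise-exponential functions}\label{sec:PE}

In this section we fix notation and prove two lemmas that hold without any Ehrhart hypothesis.

\subsection{Conventions}

Let $N$ be a lattice of rank $n$ with dual $M$. Fans in $N_\R$ are finite, rational, and pointed. We write $\Sigma(k)$ for the set of $k$-dimensional cones of $\Sigma$, $\sigma(1)$ for the set of rays of a cone $\sigma$, and $u_\rho$ for the primitive generator of a ray $\rho$. A fan is \textbf{unimodular} if the ray generators of each cone are part of a basis of $N$.

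Let $\Sigma$ be unimodular. The group $\PL(\Sigma)$ consists of the functions on the support $|\Sigma|$ that agree on each cone with an element of $M$. It is free on the \textbf{Courant functions} $\delta_\rho$, where $\delta_\rho$ is $1$ at $u_\rho$ and $0$ at the other ray generators. Its quotient by the restrictions of elements of $M$ is $\uPL(\Sigma)$. The ring $\PE(\Sigma)$ is the $\Z$-span of the functions $e^f$ with $f\in\PL(\Sigma)$, and $\uPE(\Sigma)$ is its quotient by the ideal $\langle e^m-1\mid m\in M\rangle$.

The \textbf{star fan} $\Sigma^\sigma$ consists of the images $\tau/\sigma$ in $N_\R/\Span\sigma$ of the cones $\tau\succeq\sigma$. It is again unimodular. Given $f\in\PL(\Sigma)$, subtract an element of $M$ that agrees with $f$ on $\sigma$. The difference descends to $\Sigma^\sigma$, and its class $[f]^\sigma\in\uPL(\Sigma^\sigma)$ depends only on $[f]$. We have $[f]^\sigma=0$ exactly when a single $m\in M$ agrees with $f$ on all cones containing $\sigma$. For $\rho\notin\sigma(1)$, the class $[\delta_\rho]^\sigma$ is that of the Courant function of the ray $(\sigma+\rho)/\sigma$ if $\sigma+\rho\in\Sigma$, and is zero otherwise. In particular $f\mapsto[f]^\sigma$ is surjective. Taking stars is transitive.

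Let $M_\sigma$ be the quotient of $M$ by the elements vanishing on $\sigma$. Exponentials of distinct linear functions are linearly independent on any nonempty open set, so we may regard the restriction $\xi|_\sigma$ of $\xi\in\PE(\Sigma)$ as an element of the Laurent polynomial ring $\Z[M_\sigma]$.

\subsection{A basis}

For a set $S$ of rays, put
\[
y_S=\prod_{\rho\in S}(1-e^{-\delta_\rho}),
\]
and write $y_\sigma=y_{\sigma(1)}$. The function $y_S$ vanishes on every cone that does not contain all the rays in $S$. Thus $y_S=0$ if $S$ is a \textbf{nonface}, meaning that it is not the set of rays of a cone.

Fix an enumeration of the countable set $M$, to be used for all fans in $N_\R$. Call $m\in M$ \textbf{$\sigma$-reduced} if no earlier element of $M$ agrees with it on $\sigma$. Each element of $M_\sigma$ has exactly one $\sigma$-reduced lift. Moreover, for any two cones,
\begin{equation}\label{eq:reduced}
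\text{if $\gamma\subseteq\sigma$, then every $\gamma$-reduced element is $\sigma$-reduced.}
\end{equation}

In the next lemma we use the symbols $e^f$ and $y_S$ in the group ring $\Z[\PL(\Sigma)]$ as well.

\begin{lemma}\label{lem:basis}
The functions $e^my_\sigma$, with $\sigma\in\Sigma$ and $m$ a $\sigma$-reduced element, form a $\Z$-basis of $\PE(\Sigma)$. The kernel of $\Z[\PL(\Sigma)]\to\PE(\Sigma)$ is generated by the $y_S$ with $S$ a nonface.
\end{lemma}

\begin{proof}
Let $R$ be the quotient of $\Z[\PL(\Sigma)]$ by these $y_S$. It surjects onto $\PE(\Sigma)$, so it suffices to show that the listed elements span $R$ and are independent in $\PE(\Sigma)$.

We show that their span contains $y_\sigma R$, by descending induction on $\sigma$; the case $\sigma=\{0\}$ is what we want. Given $f\in\PL(\Sigma)$, let $m$ be the $\sigma$-reduced element agreeing with $f$ on $\sigma$. Then $f-m$ is an integer combination of the $\delta_\rho$ with $\rho\notin\sigma(1)$, so $e^f-e^m$ lies in the ideal generated by the corresponding $y_\rho$. Each product $y_\rho y_\sigma$ is either zero or $y_\tau$ for a larger cone $\tau$. By induction $(e^f-e^m)y_\sigma$ lies in the span, and hence so does $e^fy_\sigma$.

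Given a nontrivial relation in $\PE(\Sigma)$, choose a minimal cone $\sigma$ occurring in it and restrict to $\sigma$. The terms belonging to other cones vanish. After cancelling the nonzero factor $y_\sigma|_\sigma$, we obtain a nontrivial relation among distinct monomials of $\Z[M_\sigma]$, which is impossible.
\end{proof}

\begin{definition}
Let $\eps_\Sigma\colon\PE(\Sigma)\to\Z$ be the additive map that sends each element of the basis in Lemma~\ref{lem:basis} to $1$.
\end{definition}

\subsection{A sum over maximal cones}

For a unimodular cone $\tau$, set
\[
Y_\tau=y_\tau|_\tau=\prod_x(1-e^{-x})\in\Z[M_\tau],
\]
where $x$ runs over the basis of $M_\tau$ dual to the ray generators of $\tau$. If $\gamma\preceq\tau$, the elements $x$ that vanish on $\gamma$ form the corresponding basis for $\tau/\gamma$. Hence
\begin{equation}\label{eq:factor}
\frac{y_\gamma|_\tau}{Y_\tau}=\frac1{Y_{\tau/\gamma}}.
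\end{equation}

\begin{lemma}\label{lem:sum}
Let $x_1,\dots,x_k$ be part of a basis of $M$, where $0\le k\le n$. Let $\Delta$ be a unimodular fan with support $C=\{v\in N_\R\mid x_i(v)\ge0\text{ for all }i\}$. In the fraction field of $\Z[M]$,
\[
\sum_{\tau\in\Delta(n)}\frac1{Y_\tau}=\prod_{i=1}^k\frac1{1-e^{-x_i}}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $G$ be the left side minus the right side.

We first show that $G\in\Z[M]$. This ring has unique factorization, and each denominator above is a product of nonassociate primes $1-e^{-x}$ with $x$ primitive. It therefore suffices to show, for each primitive $x$ up to sign, that $(1-e^{-x})G$ restricts to zero on the hyperplane $H=\{x=0\}$. A cone $\tau$ contributes nothing to this restriction unless it has a facet $\phi\subseteq H$. In that case it contributes $1/Y_\phi$ if $x\ge0$ on $\tau$, and $-1/Y_\phi$ if $x\le0$ on $\tau$, since $(1-e^{-x})/(1-e^x)=-e^{-x}$.

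If $x$ is none of the $\pm x_i$, then each such $\phi$ is a facet of two cones, one on each side of $H$. Their contributions cancel, and the right side contributes nothing. If $x=x_i$, then each $\phi$ occurs once, with a plus sign. These $\phi$ are the maximal cones of a unimodular fan with support $C\cap H$, so the restriction vanishes by induction.

Now let $v\in N_\R$ be generic, evaluate at $tv$, and let $t\to+\infty$. A factor $1/(1-e^{-x})$ tends to $1$ if $x(v)>0$ and to $0$ if $x(v)<0$. So both sides of the lemma tend to $1$ if $v\in C$ and to $0$ otherwise. Applying this to $v$ and $-v$ gives $G(tv)\to0$ as $t\to\pm\infty$. A nontrivial combination of distinct real exponentials cannot tend to zero in both directions, so $G=0$.
\end{proof}

\section{A criterion for Ehrharticity}\label{sec:criterion}

We now recall the definition from \cite{CCKR} and restate it in terms of $\eps_\Sigma$.

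\begin{definition}
A unimodular fan $\Sigma$ is \textbf{Ehrhart} if $\Sigma^\rho$ is Ehrhart for every ray $\rho$ and there is a function $\chi_\Sigma\colon\uPL(\Sigma)\to\Z$ with $\chi_\Sigma(0)=1$ that satisfies \eqref{eq:recursion} for all $f\in\PL(\Sigma)$ and $\rho\in\Sigma(1)$.
\end{definition}

Since the $\delta_\rho$ generate $\PL(\Sigma)$, induction on dimension shows that the \textbf{Ehrhart function} $\chi_\Sigma$ is unique when it exists.

\begin{proposition}\label{prop:criterion}
For a unimodular fan $\Sigma$, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is Ehrhart.
\item $\eps_\Sigma(e^my_\sigma)=1$ for all $m\in M$ and $\sigma\in\Sigma$.
\end{enumerate}
When they hold, $\eps_\Sigma$ descends to $\uPE(\Sigma)$, and $\chi_\Sigma([f])=\eps_\Sigma(e^f)$.
\end{proposition}

\begin{proof}
Assume (2). Then $\eps_\Sigma(e^m\xi)=\eps_\Sigma(\xi)$ for all $m\in M$ and $\xi\in\PE(\Sigma)$, as one checks on the basis. So $\eps_\Sigma$ descends to $\uPE(\Sigma)$. For each cone $\sigma$, define a function on $\uPL(\Sigma^\sigma)$ by
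\[
\chi_\sigma([f]^\sigma)=\eps_\Sigma(e^fy_\sigma).
\]
This is well defined: if $[f]^\sigma=[g]^\sigma$, then $e^fy_\sigma=e^me^gy_\sigma$ for some $m\in M$. We have $\chi_\sigma(0)=1$. Whenever $\tau=\sigma+\rho$ is a cone of $\Sigma$ larger than $\sigma$, the identity $e^fy_\sigma-e^{f-\delta_\rho}y_\sigma=e^fy_\tau$ gives
\[
\chi_\sigma([f]^\sigma)-\chi_\sigma([f-\delta_\rho]^\sigma)=\chi_\tau([f]^\tau).
\]
By descending induction, every $\Sigma^\sigma$ is Ehrhart with Ehrhart function $\chi_\sigma$. Taking $\sigma=\{0\}$ proves (1) and the formula for $\chi_\Sigma$.

Assume (1), so that all star fans are Ehrhart. Define an additive map $\lambda\colon\Z[\PL(\Sigma)]\to\Z$ by $\lambda(e^f)=\chi_\Sigma([f])$. We claim that
\[
\lambda(e^fy_S)=
\begin{cases}
\chi_{\Sigma^\sigma}([f]^\sigma)&\text{if }S=\sigma(1),\\
0&\text{if $S$ is a nonface.}
\end{cases}
\]
This holds for $S=\emptyset$. Adding a ray $\rho$ to $S$ replaces the left side by $\lambda(e^fy_S)-\lambda(e^{f-\delta_\rho}y_S)$. If $S$ is a nonface, both terms vanish. If $S=\sigma(1)$ and $\sigma+\rho\notin\Sigma$, they cancel because $[\delta_\rho]^\sigma=0$. In the remaining case, the claim is the recursion \eqref{eq:recursion} on $\Sigma^\sigma$.

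By the claim and Lemma~\ref{lem:basis}, $\lambda$ descends to $\PE(\Sigma)$, and $\lambda(e^my_\sigma)=\chi_{\Sigma^\sigma}(0)=1$ for all $m$ and $\sigma$. In particular $\lambda=\eps_\Sigma$, which proves (2).
\end{proof}

\section{Complete fans satisfy the criterion}\label{sec:complete}

For a complete fan, $\eps_\Sigma$ is computed by a sum over maximal cones. Given $f\in\PL(\Sigma)$, write
\[
P_f=\{m\in M_\R\mid m(u_\rho)\le f(u_\rho)\text{ for all }\rho\in\Sigma(1)\}.
\]

\begin{theorem}\label{thm:complete}
A complete unimodular fan $\Sigma$ is Ehrhart. If $f\in\PL(\Sigma)$ is convex, then $\chi_\Sigma([f])=|P_f\cap M|$. If in addition $\dim P_f=n$, then $\chi_\Sigma([-f])=(-1)^n|\Int(P_f)\cap M|$.
\end{theorem}

\begin{proof}
Set $I(\xi)=\sum_{\tau\in\Sigma(n)}\xi|_\tau/Y_\tau$. By \eqref{eq:factor} and Lemma~\ref{lem:sum}, applied to $\Sigma^\sigma$ with $k=0$,
\[
I(e^my_\sigma)=e^m\qquad\text{for all $m\in M$ and $\sigma\in\Sigma$.}
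\]
It follows that $I(\xi)$ is always a Laurent polynomial, that $\eps_\Sigma(\xi)$ is the sum of its coefficients, and that the criterion holds.

To find the coefficients of $I(e^f)$, choose a generic $v\in N_\R$. Expand each factor $1/(1-e^{-x})$ as $\sum_{j\ge0}e^{-jx}$ if $x(v)>0$, and as $-\sum_{j\ge1}e^{jx}$ if $x(v)<0$. These expansions are valid in the ring of formal series that have, for each real $t$, finitely many terms $e^m$ with $m(v)\ge t$. For $\tau\in\Sigma(n)$, write $v=\sum_{\rho\in\tau(1)}v_\rho u_\rho$ and let $\nu(\tau)$ be the number of negative $v_\rho$. The coefficient of $e^m$ in $I(e^f)$ is then $\sum_\tau(-1)^{\nu(\tau)}$, summed over the $\tau$ for which
\begin{equation}\label{eq:signs}
m(u_\rho)\le f(u_\rho)\iff v_\rho>0\qquad\text{for all }\rho\in\tau(1).
\end{equation}

Let $f$ be convex. If $m\in P_f$, only the cone containing $v$ satisfies \eqref{eq:signs}, so the coefficient is $1$. If $m\notin P_f$, we may choose $v$ with $m(v)>f(v)$. Then no cone satisfies \eqref{eq:signs}, since that would give
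\[
m(v)=\sum v_\rho m(u_\rho)\le\sum v_\rho f(u_\rho)\le f(v).
\]
The last step holds because a convex function dominates its linear pieces. This proves the first formula.

For the second, fix $m\in M$ and a rational point $p\in\Int(P_f)$. Let $h$ be a positive integral multiple of $(1-t)f+tp-m$ lying in $\PL(\Sigma)$, where $t>0$ is small and rational. Then $h$ is convex, and $h(u_\rho)\ge0$ exactly when $m(u_\rho)<f(u_\rho)$. So \eqref{eq:signs} selects the same cones for the triple $(-f,-m,v)$ as for $(h,0,-v)$, while $\nu$ changes to $n-\nu$. The coefficient of $e^{-m}$ in $I(e^{-f})$ is therefore $(-1)^n$ if $0\in P_h$ and zero otherwise. Finally, $0\in P_h$ if and only if $m\in\Int(P_f)$.
\end{proof}

\begin{remark}
The second formula is stated in \cite[Theorem~4.1]{CCKR} without the hypothesis $\dim P_f=n$. The example $f=0$, with $n>0$, shows that the hypothesis cannot be dropped.
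\end{remark}

\section{The criterion is independent of fan structure}\label{sec:support}

In this section we compare the functionals of a fan and of a refinement, and deduce Theorem~\ref{thm:C}.

\subsection{Pushforward along a refinement}

Let $\Sigma'$ be a unimodular refinement of a unimodular fan $\Sigma$. For $\gamma\in\Sigma'$, let $\hat\gamma$ be the smallest cone of $\Sigma$ containing $\gamma$. Every cone of $\Sigma$ arises in this way. We write $y'_\gamma$ for the products formed from the Courant functions of $\Sigma'$.

\begin{proposition}\label{prop:push}
There is an additive map $\pi\colon\PE(\Sigma')\to\PE(\Sigma)$ such that
\[
\pi(e^gy'_\gamma)=e^gy_{\hat\gamma}\qquad\text{for all $g\in\PL(\Sigma)$ and $\gamma\in\Sigma'$.}
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basis}, the functions $e^gy'_\gamma$ span $\PE(\Sigma')$. We must show that any linear relation among them also holds among the $e^gy_{\hat\gamma}$, and this can be checked on one cone $\sigma\in\Sigma$ at a time. It suffices to prove that
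\begin{equation}\label{eq:push}
y_{\hat\gamma}|_\sigma=Y_\sigma\sum_\tau\frac{y'_\gamma|_\tau}{Y_\tau},
\end{equation}
where $\tau$ runs over the cones of $\Sigma'$ in $\sigma$ with $\dim\tau=\dim\sigma$. Indeed, $e^g$ restricts to the same monomial on $\sigma$ and on all these $\tau$, so \eqref{eq:push} exhibits $(e^gy_{\hat\gamma})|_\sigma$ as the value at $e^gy'_\gamma$ of the additive map $\xi\mapsto Y_\sigma\sum_\tau\xi|_\tau/Y_\tau$.

If $\gamma\not\subseteq\sigma$, both sides of \eqref{eq:push} vanish. Otherwise, by \eqref{eq:factor}, the sum equals $\sum_{\tau\succeq\gamma}1/Y_{\tau/\gamma}$. The cones $\tau/\gamma$ are the maximal cones of a unimodular fan in $\Span\sigma/\Span\gamma$ whose support is the image of $\sigma$. At a relative interior point of $\gamma$, the coordinate $\delta_\rho|_\sigma$ is positive if $\rho\in\hat\gamma(1)$ and zero otherwise. So the image of $\sigma$ is cut out by the inequalities
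\[
\delta_\rho|_\sigma\ge0,\qquad\rho\in\sigma(1)\setminus\hat\gamma(1).
\]
These coordinates are part of a basis of $M_\sigma$, and hence of its saturated sublattice of elements vanishing on $\gamma$. Lemma~\ref{lem:sum} now evaluates the sum as the product of $1/y_\rho|_\sigma$ over $\rho\in\sigma(1)\setminus\hat\gamma(1)$. Multiplying by $Y_\sigma$ gives \eqref{eq:push}.
\end{proof}

\begin{remark}
Geometrically, $y_\sigma$ is the equivariant $K$-class of the structure sheaf of an orbit closure, and $\pi$ is pushforward along a proper birational toric morphism. We do not use this interpretation.
\end{remark}

\subsection{Fans with the same support}

The main theorem now follows by comparing bases.

\begin{theorem}\label{thm:support}
Let $\Sigma_1$ and $\Sigma_2$ be unimodular fans with the same support. If one is Ehrhart then so is the other, and $\chi_{\Sigma_1}([f])=\chi_{\Sigma_2}([f])$ for all $f\in\PL(\Sigma_1)\cap\PL(\Sigma_2)$.
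\end{theorem}

\begin{proof}
The pairwise intersections of cones of $\Sigma_1$ and $\Sigma_2$ form a rational fan, and every rational fan has a unimodular refinement \cite[Theorem~11.1.9]{CLS}. So it is enough to compare a unimodular fan $\Sigma$ with a unimodular refinement $\Sigma'$.

By \eqref{eq:reduced}, the map $\pi$ takes each basis element $e^my'_\gamma$ to a basis element $e^my_{\hat\gamma}$. Hence $\eps_{\Sigma'}=\eps_\Sigma\circ\pi$, and so
\begin{equation}\label{eq:compare}
\eps_{\Sigma'}(e^gy'_\gamma)=\eps_\Sigma(e^gy_{\hat\gamma})\qquad\text{for all $g\in\PL(\Sigma)$ and $\gamma\in\Sigma'$.}
\end{equation}
Taking $g\in M$ shows that the criterion of Proposition~\ref{prop:criterion} holds for $\Sigma'$ if and only if it holds for $\Sigma$. Taking $\gamma=\{0\}$ shows that the Ehrhart functions then agree on $\PL(\Sigma)$.
\end{proof}

For the support $X$ of a fan, let $\PE(X)$ be the union of the rings $\PE(\Sigma)$ over all unimodular fans with support $X$. Let $\uPE(X)$ be its quotient by $\langle e^m-1\mid m\in M\rangle$.

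\begin{corollary}\label{cor:PE}
If $X$ is the support of an Ehrhart fan, there is an additive map $\uPE(X)\to\Z$ that sends $[e^f]$ to $\chi_\Sigma([f])$ for every unimodular fan $\Sigma$ with support $X$ and every $f\in\PL(\Sigma)$.
\end{corollary}

\begin{proof}
By \eqref{eq:compare} with $\gamma=\{0\}$, the maps $\eps_\Sigma$ agree under refinement, so they define a map on $\PE(X)$. It kills each $(e^m-1)\xi$ by Theorem~\ref{thm:support} and Proposition~\ref{prop:criterion}.
\end{proof}

\section{Bergman fans satisfy the criterion}\label{sec:matroid}

In \cite{CCKR}, Theorem~\ref{thm:B} is deduced from a recursion for matroid Euler characteristics proved in \cite[Proposition~8.6]{LLPP}. Here we check the criterion directly, and we use \cite{LLPP} only to identify the resulting functional.

\subsection{Bergman fans and Euler characteristics}

Let $\M$ be a loopless matroid on a nonempty set $E$ with rank function $\rk$. Let $N=\Z^E/\Z(1,\dots,1)$, and let $x_i$ be the coordinates on $\R^E$. The \textbf{Bergman fan} $\Sigma_\M$ has a ray for each nonempty proper flat $G$, generated by the image of the indicator vector of $G$. It has a cone for each flag of flats
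\begin{equation}\label{eq:flag}
\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k\subsetneq F_{k+1}=E,
\end{equation}
spanned by the rays of $F_1,\dots,F_k$. This fan is unimodular. For $i\in S\subseteq E$, the function
\[
h_{S,i}=x_i-\min_{j\in S}x_j
\]
is linear on each of its cones. On $\Sigma_\M$ it equals $\sum\delta_G$, summed over the flats $G$ with $i\in G$ and $S\not\subseteq G$. The class $\eta_S=[1-e^{-h_{S,i}}]\in\uPE(\Sigma_\M)$ does not depend on $i$.

The ring $K(\M)$ is the Grothendieck ring of the toric variety of $\Sigma_\M$. It is identified with $\uPE(\Sigma_\M)$ by sending the line bundle of the divisor of $G$ to $[e^{\delta_G}]$; see \cite{BV,Merkurjev} or \cite{CCKR2}. The classes $\eta_S$, for nonempty flats $S$, generate $K(\M)$ as a ring \cite[Section~1.5]{LLPP}. The \textbf{Euler characteristic} $\chi_\M\colon K(\M)\to\Z$ is the additive map with
\begin{equation}\label{eq:dragon}
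\chi_\M(\eta_{S_1}\cdots\eta_{S_r})=
\begin{cases}
1&\text{if $\rk\big(\bigcup_{j\in J}S_j\big)>|J|$ for all nonempty $J\subseteq\{1,\dots,r\}$},\\
0&\text{otherwise}
\end{cases}
\end{equation}
for all nonempty flats $S_1,\dots,S_r$ \cite[Theorem~7.2]{LLPP}.

\subsection{Verifying the criterion}

Both assertions of Theorem~\ref{thm:B} come from one computation. For $S=\{i,j\}$, it yields the $K$-balancing relation of Wang \cite{Wang}.

\begin{lemma}\label{lem:chains}
Let $\sigma$ be the cone of the flag \eqref{eq:flag}, and let $S\subseteq E$ be nonempty. Let $a$ be the largest index with $S\not\subseteq F_a$, and let $i\in S\setminus F_a$. Then $(1-e^{-h_{S,i}})y_\sigma$ is an integer combination of the $y_\tau$ with $\tau\succ\sigma$. The coefficients sum to $1$ if $\rk(F_a\cup S)\ge\rk(F_a)+2$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
The flats occurring in $h_{S,i}$ that are comparable with every member of the flag form the poset
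\[
Q=\{G\mid F_a\cup\{i\}\subseteq G\subseteq F_{a+1},\ S\not\subseteq G\}.
\]
None of them belongs to the flag. Expanding $e^{-h_{S,i}}$ as a product of factors $1-y_G$ gives
\[
(1-e^{-h_{S,i}})y_\sigma=\sum_C(-1)^{|C|-1}y_\sigma y_C,
\]
where $C$ runs over the nonempty chains in $Q$. Let $G_0$ be the closure of $F_a\cup\{i\}$. If $\rk(F_a\cup S)=\rk(F_a)+1$, then $S\subseteq G_0$ and $Q$ is empty. Otherwise $G_0$ is the least element of $Q$. Adding or removing $G_0$ then pairs off all nonempty chains except $\{G_0\}$, so the signs sum to $1$.
\end{proof}

\begin{theorem}\label{thm:matroid}
For every loopless matroid $\M$, the fan $\Sigma_\M$ is Ehrhart and $\eps_{\Sigma_\M}=\chi_\M$ on $K(\M)$. In particular, $\chi_{\Sigma_\M}([f])=\chi_\M([e^f])$ for all $f\in\PL(\Sigma_\M)$.
\end{theorem}

\begin{proof}
Write $\eps=\eps_{\Sigma_\M}$. We show that $\eps(e^my_\sigma)=1$ for all $m$, by descending induction on $\sigma$. This is true when $m$ is $\sigma$-reduced. The elements of $M$ vanishing on $\sigma$ are generated by the differences $x_i-x_j$ with $i,j$ in a common block $F_{a+1}\setminus F_a$. So it suffices to compare $m$ with $m'=m+x_i-x_j$. For $S=\{i,j\}$ we have $m'-h_{S,i}=m-h_{S,j}$, and therefore
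\[
e^{m'}y_\sigma-e^my_\sigma=e^{m'}(1-e^{-h_{S,i}})y_\sigma-e^m(1-e^{-h_{S,j}})y_\sigma.
\]
By Lemma~\ref{lem:chains} and induction, $\eps$ takes the same value on the two terms on the right. Hence $\Sigma_\M$ is Ehrhart.

It remains to show that $\eps$ satisfies \eqref{eq:dragon}. We do so for all loopless matroids and all nonempty subsets $S_j$, by induction on $r$, following the argument of Backman, Eur, and Simpson \cite{BES} for Chow rings. The case $r=0$ is $\eps(1)=1$. For $r>0$, put $S=S_r$. If $\rk S=1$, then $\eta_S=0$ and both sides vanish.

If $\rk S\ge2$, let $\T$ be the principal truncation of $\M$ by $S$ (see \cite[Section~3.2]{BES}). This is the loopless matroid on $E$ with rank function
\[
\rk_\T(A)=\min\{\rk(A),\ \rk(A\cup S)-1\}.
\]
Its flats are the flats $G$ of $\M$ with $\rk(G\cup S)\ne\rk(G)+1$, so $\Sigma_\T$ is a subfan of $\Sigma_\M$. By submodularity, $\rk(F_b\cup S)-\rk(F_b)$ weakly decreases along the flag \eqref{eq:flag}, and in the notation of Lemma~\ref{lem:chains} it is positive exactly for $b\le a$. Thus $\sigma\in\Sigma_\T$ if and only if $\rk(F_a\cup S)\ge\rk(F_a)+2$. The lemma now gives
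\[
\eps(\eta_S\,\xi)=\eps_{\Sigma_\T}(\xi|_{\Sigma_\T})
\]
for $\xi=[y_\sigma]$. These classes span $\uPE(\Sigma_\M)$, so the equality holds for all $\xi$. Take $\xi=\eta_{S_1}\cdots\eta_{S_{r-1}}$, which restricts to the same product on $\Sigma_\T$. By the formula for $\rk_\T$, the sets $S_1,\dots,S_{r-1}$ satisfy the rank condition of \eqref{eq:dragon} in $\T$ exactly when $S_1,\dots,S_r$ satisfy it in $\M$. This completes the induction.
\end{proof}

\end{document}
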